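# Ultra-quantitative varieties and strongly finitary monads: a proof by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Dostál and Velebil proved that finitary varieties of algebras on ultrametric spaces are dually equivalent to strongly finitary monads. We give a short elementary proof. The hard direction follows from one observation: an algebra stays in its variety when its metric $d$ is replaced by $\min(d,\varepsilon)$. The same proof covers infinitary operations and complete spaces, and it gives a formula for distances in free algebras.

## 1. Introduction

Fix an infinite regular cardinal $\lambda$. An *arity* is a cardinal $n<\lambda$. The main case is $\lambda=\aleph_0$, where arities are natural numbers and "strongly $\lambda$-accessible" means "strongly finitary".

**Theorem** (Adámek, Dostál, Velebil). *Sending a variety to its free-algebra monad is a dual equivalence between*

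- *the category of varieties of $\lambda$-ary ultra-quantitative algebras and concrete functors, and*
- *the category of strongly $\lambda$-accessible monads on $\mathbf{UMet}$ and monad morphisms.*

For $\lambda=\aleph_0$ this is the main theorem of [ADV] (Theorem 5.8). The infinitary case is in §7 of that paper.

### Known proofs

The difficulty is to show that the monad of a variety is strongly finitary. I know of three routes.

1. The original proof [ADV] expresses this monad as a weighted colimit of free monads. It uses density presentations, cocompleteness of categories of accessible monads, factorizations of monad morphisms, and double-dualization monads. It also uses the theorem of Kelly and Lack [KL] that strongly finitary functors on a cartesian closed category compose.
2. The route that is shortest to state combines the Kelly–Lack theorem with the monad–theory correspondence of Bourke and Garner for saturated arities [BG, Theorem 43]; see Rosický [R2]. One must then translate discrete Lawvere theories into quantitative equations, as [R1] does for metric spaces. The difficulty lies inside the two cited theorems.
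3. Parker [P] proves a multi-sorted generalization for cartesian closed concrete categories, using the theory of presentations of enriched monads [LP].

For general metric spaces the theorem is false, as shown by Adámek [A] and independently by Mardare, Ghani and Rischel [MGR]. Adámek also simplifies parts of [ADV] and characterizes the monads of metric varieties as the weighted colimits of strongly finitary monads. He deduces that strongly finitary endofunctors of metric spaces do not compose. Thus the conditional metric version in [ADV, Theorem 5.9] has a false hypothesis.

### What is new

The new part is §4. It replaces the machinery above by one lemma about a single truncated algebra, followed by the ultrametric inequality along a path of three steps. It uses no colimits of monads, no Lawvere theories, no cartesian closedness and no composition theorem. It also yields the distance formula (5), which I have not seen in the literature.

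The other steps adapt classical arguments and are included to make the proof complete. Section 3 is the usual construction of free algebras and proof of monadicity; compare [MPP] and [M, VI.8]. Section 5 uses Linton's presentation of a monad by its operations [L], in the quantitative form of [ADV, Construction 5.3]. Unlike the argument in [ADV], it does not depend on the hard direction.

Beyond the definitions, we quote one textbook fact about ordinary monads, which [ADV] also uses.

**Fact** [BW, Chapter 3, Theorem 6.3]. *Let $S,T$ be monads on a category $\mathcal C$. Send a monad morphism $\varphi\colon S\to T$ to the functor $(A,\alpha)\mapsto(A,\alpha\circ\varphi_A)$. This is a bijection onto the functors $\mathcal C^T\to\mathcal C^S$ that commute with the forgetful functors. It preserves identities and reverses composition.*

## 2. Definitions

A *space* is an ultrametric space, with distance $\infty$ allowed. A *morphism* is a nonexpanding map. These form the category $\mathbf{UMet}$. Parallel maps have the supremum distance. An endofunctor $T$ is *enriched* if $d(Tf,Tg)\le d(f,g)$ for all parallel morphisms $f,g$.

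The letters $m,n$ denote arities, viewed as spaces in which distinct points have distance $\infty$. Thus every function $a\colon n\to X$ is a morphism, and these functions form the space $X^n$.

### Varieties

A signature $\Sigma$ is a set of symbols with arities. A *$\Sigma$-algebra* is a space $A$ with a morphism $\sigma_A\colon A^n\to A$ for each $n$-ary symbol $\sigma$. *Homomorphisms* are morphisms preserving the operations.

Write $u[f]$ for the value of a term $u$ under an assignment $f$. For rational $\varepsilon\ge0$, an algebra *satisfies* $u=_\varepsilon v$ if $d(u[f],v[f])\le\varepsilon$ for all assignments $f$ in it. Unused variables do not affect satisfaction, since an empty algebra exists only when there are no closed terms.

A *variety* is the full subcategory of $\Sigma$-algebras satisfying a set of such equations. A functor between varieties or Eilenberg–Moore categories is *concrete* if it commutes with the forgetful functors to $\mathbf{UMet}$. Such a functor automatically preserves distances between morphisms.

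### Strongly accessible monads

Let $K$ be the inclusion of the arities into $\mathbf{UMet}$. An enriched monad $(T,\eta,\mu)$ is *strongly $\lambda$-accessible* if $T$ is the enriched left Kan extension $\operatorname{Lan}_K(TK)$. We spell this out; see [K, §§4.1–4.3] for the equivalent forms of the definition.

A *cocone* from $X$ to $Z$ is a family of morphisms $h_a\colon Tn\to Z$, indexed by all arities $n$ and all $a\colon n\to X$, such that

$$h_{ar}=h_a\circ Tr\qquad(r\colon m\to n),\tag{C1}$$

$$d(h_a,h_b)\le d(a,b)\qquad(a,b\colon n\to X).\tag{C2}$$

This is exactly a natural transformation $[K-,X]\to[TK-,Z]$. Every morphism $g\colon TX\to Z$ gives a cocone $(g\circ Ta)_a$. The equation $T=\operatorname{Lan}_K(TK)$ says that, for all $X$ and $Z$,

$$\text{every cocone equals }(g\circ Ta)_a\text{ for a unique morphism }g\colon TX\to Z,\tag{1}$$

and that this bijection preserves supremum distances.

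Call $T$ *covered* if every element of every $TX$ has the form $Ta(s)$ with $a\colon n\to X$ and $s\in Tn$.

**Lemma 1.** *(a) If (1) holds, then $T$ is covered.*

*(b) If $T$ is covered, every $b\colon m\to TX$ equals $Ta\circ k$ for some $a\colon n\to X$ and $k\colon m\to Tn$.*

*Proof.* (a) Let $Y\subseteq TX$ be the union of the images of the maps $Ta$. These maps form a cocone into $Y$, which induces $g\colon TX\to Y$. By uniqueness in (1), $g$ followed by the inclusion is the identity. So $Y=TX$.

(b) Write $b(j)=Ta_j(s_j)$ with $a_j\colon n_j\to X$. The sum $n=\sum_{j<m}n_j$ is an arity by regularity. Let $\iota_j\colon n_j\to n$ be the injections. Define $a$ by $a\iota_j=a_j$, and put $k(j)=T\iota_j(s_j)$. ∎

By (a), the bijection in (1) automatically preserves distances. So an enriched monad is strongly $\lambda$-accessible if and only if it satisfies (1).

## 3. The monad of a variety

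**Proposition 2.** *Every variety $\mathcal V$ has free algebras. Its free-algebra monad $T=T_{\mathcal V}$ is enriched and covered, and $\mathcal V$ is concretely isomorphic to $\mathbf{UMet}^T$.*

*Proof.* For terms $u,v$ with variables in a space $X$, put

$$\rho(u,v)=\sup\{d(u[f],v[f]) : A\in\mathcal V,\ f\colon X\to A\text{ a morphism}\}.$$

This is a supremum of pseudo-ultrametrics on the term algebra. For each of them, the operations and the inclusion of $X$ are nonexpanding, and the equations of $\mathcal V$ hold. These properties pass to the supremum. Identifying terms at distance $0$ therefore gives an algebra $TX\in\mathcal V$ and a morphism $\eta_X\colon X\to TX$.

For a morphism $f\colon X\to A$ with $A\in\mathcal V$, evaluation of terms is the unique homomorphism $f^\sharp\colon TX\to A$ with $f^\sharp\eta_X=f$. So $TX$ is free, and the monad is given by the homomorphisms $Tf=(\eta f)^\sharp$ and $\mu_X=(\mathrm{id}_{TX})^\sharp$. Induction on terms gives $d(f^\sharp,g^\sharp)\le d(f,g)$, so $T$ is enriched. Each term has fewer than $\lambda$ variables, so $T$ is covered.

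The comparison functor sends $A\in\mathcal V$ to $(A,\alpha)$, where $\alpha=(\mathrm{id}_A)^\sharp$. The operations of $A$ are recovered from $\alpha$ by

$$\sigma_A(a)=\alpha\big(\sigma_{TA}(\eta_Aa)\big).\tag{2}$$

So this faithful functor is injective on objects. It is full, because a morphism $f$ with $f\alpha=\beta\circ Tf$ satisfies $f\sigma_A(a)=\beta(\sigma_{TB}(\eta_Bfa))=\sigma_B(fa)$.

Finally, let $(A,\alpha)$ be any Eilenberg–Moore algebra, and define nonexpanding operations on $A$ by (2). For $b\colon n\to TA$, evaluate $\alpha\circ\mu_A=\alpha\circ T\alpha$ at $\sigma_{TTA}(\eta_{TA}b)$. The result is

$$\alpha(\sigma_{TA}(b))=\sigma_A(\alpha b).$$

So $\alpha$ is a homomorphism, and $u[f]=\alpha(u[\eta_Af])$ for every term $u$ and assignment $f$ in $A$. Since $\alpha$ is nonexpanding, $A$ satisfies every equation that $TA$ satisfies. Hence $A\in\mathcal V$ and $\alpha=(\mathrm{id}_A)^\sharp$. ∎

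## 4. The hard direction

In this section $T=T_{\mathcal V}$ for a variety $\mathcal V$. The key lemma says that if two terms have close values in $TX$, then they become close in $Tn$ once variables with close values are identified.

**Lemma 3 (truncation).** *Let $a\colon n\to X$ and $s,t\in Tn$, and suppose that $d(Ta(s),Ta(t))<\varepsilon<\infty$. Then there is a map $r\colon n\to n$ with*

$$d(a,ar)\le\varepsilon\qquad\text{and}\qquad d(Tr(s),Tr(t))<\varepsilon.$$

*Proof.* The open $\varepsilon$-balls partition $X$. For each ball $B$ that meets the image of $a$, choose an index $i_B$ with $a(i_B)\in B$. Put $r(i)=i_B$ whenever $a(i)\in B$. Then $d(a,ar)\le\varepsilon$.

Let $A$ be the algebra $Tn$ with the truncated ultrametric $\min(d,\varepsilon)$. Its operations are nonexpanding, because $\min(-,\varepsilon)$ is monotone and commutes with suprema. It satisfies the equations of $\mathcal V$, because no distance has increased. So $A\in\mathcal V$.

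Define $f\colon X\to A$ to have the value $\eta_n(i_B)$ on each ball $B$ that meets the image of $a$, and the value $s$ elsewhere. Points in different balls have distance at least $\varepsilon$, and $A$ has diameter at most $\varepsilon$. So $f$ is nonexpanding.

Since $fa=\eta_nr$, the homomorphisms $f^\sharp\circ Ta$ and $Tr$ from $Tn$ to $A$ agree on generators. Hence they are equal. As $f^\sharp$ is nonexpanding,

$$\min\{d(Tr(s),Tr(t)),\ \varepsilon\}\le d(Ta(s),Ta(t))<\varepsilon.\qquad∎$$

**Proposition 4.** *$T_{\mathcal V}$ is strongly $\lambda$-accessible.*

*Proof.* Let $(h_a)$ be a cocone from $X$ to $Z$. Given $a\colon n\to X$, $s,t\in Tn$ and $r\colon n\to n$, consider the four points

$$h_a(s),\qquad h_{ar}(s)=h_a(Tr(s)),\qquad h_a(Tr(t))=h_{ar}(t),\qquad h_a(t).$$

The equalities are (C1). By (C2), the first and last steps of this path have length at most $d(a,ar)$. The middle step has length at most $d(Tr(s),Tr(t))$. Since $Z$ is ultrametric,

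$$d(h_a(s),h_a(t))\le\max\{d(a,ar),\ d(Tr(s),Tr(t))\}.\tag{3}$$

Apply Lemma 3 for every finite $\varepsilon>d(Ta(s),Ta(t))$. Together with (3), it gives the case $a=b$ of

$$d(h_a(s),h_b(t))\le d(Ta(s),Tb(t)).\tag{4}$$

The general case, with $a\colon n\to X$, $b\colon m\to X$, $s\in Tn$ and $t\in Tm$, reduces to this one. Replace both $a$ and $b$ by $[a,b]\colon n+m\to X$, and replace $s,t$ by their images in $T(n+m)$. By (C1) and functoriality, neither side of (4) changes.

Since $T$ is covered, (4) shows that $g(Ta(s))=h_a(s)$ is a well-defined nonexpanding map $g\colon TX\to Z$. It is the only map with $g\circ Ta=h_a$ for all $a$. This is (1). ∎

**A distance formula.** Lemma 3, together with (3) for the cocone $h_a=Ta$, gives

$$d_{TX}(Ta(s),Ta(t))=\inf_{r\colon n\to n}\max\{d(a,ar),\ d_{Tn}(Tr(s),Tr(t))\}.\tag{5}$$

By Lemma 1(b), this describes the distance between any two elements of $TX$. For finitary varieties the infimum is a minimum over finitely many maps.

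## 5. From monads to varieties

**Proposition 5.** *If $T$ is a strongly $\lambda$-accessible monad, then $\mathbf{UMet}^T$ is concretely isomorphic to a variety.*

*Proof.* Take one $n$-ary symbol for each element of $Tn$. Writing $h_a(s)=s_A(a)$, an algebra structure on a space $A$ is the same as a family of functions $h_a\colon Tn\to A$, indexed by all $a\colon n\to A$, that satisfies (C2).

For $k\colon m\to Tn$ put $k^*=\mu_n\circ Tk\colon Tm\to Tn$. Write $\mathbf x=(x_i)_{i<n}$ for a tuple of distinct variables. Let $\mathcal V$ be the variety defined by the following equations.

| | Equation | Range | Meaning |
|---|---|---|---|
| (E1) | $s(\mathbf x)=_\varepsilon t(\mathbf x)$ | $s,t\in Tn$, rational $\varepsilon\ge d(s,t)$ | each $h_a$ is nonexpanding |
| (E2) | $\eta_n(i)(\mathbf x)=_0x_i$ | $i<n$ | $h_a\circ\eta_n=a$ |
| (E3) | $k^*(s)(\mathbf x)=_0s\big(k(j)(\mathbf x)\big)_{j<m}$ | $s\in Tm$, $k\colon m\to Tn$ | $h_a\circ k^*=h_{h_ak}$ |

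Taking $k=\eta_nr$ in (E3) and using (E2) gives (C1). So the $\mathcal V$-structures on $A$ are exactly the cocones from $A$ to $A$ that satisfy (E2) and (E3).

By (1), cocones correspond bijectively to morphisms $\alpha\colon TA\to A$, via $h_a=\alpha\circ Ta$. By naturality of $\eta$ and $\mu$, conditions (E2) and (E3) then read

$$\alpha\circ\eta_A\circ a=a,\qquad \alpha\circ\mu_A\circ T(Ta\circ k)=\alpha\circ T\alpha\circ T(Ta\circ k).$$

The first holds for all $a$ exactly when $\alpha\circ\eta_A=\mathrm{id}$. By both parts of Lemma 1, the images of the maps $T(Ta\circ k)$ cover $TTA$. So the second holds for all $a,k$ exactly when $\alpha\circ\mu_A=\alpha\circ T\alpha$. Thus $\mathcal V$-structures on $A$ correspond bijectively to Eilenberg–Moore structures.

A morphism $f\colon A\to B$ between such algebras $(A,\alpha)$ and $(B,\beta)$ preserves the operations exactly when $f\circ\alpha\circ Ta=\beta\circ Tf\circ Ta$ for all $a$. Since $T$ is covered, this says that $f\circ\alpha=\beta\circ Tf$. ∎

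## 6. Proof of the Theorem

By Propositions 2 and 4, each variety $\mathcal V$ has a strongly $\lambda$-accessible monad $T_{\mathcal V}$ and a concrete isomorphism $\mathcal V\cong\mathbf{UMet}^{T_{\mathcal V}}$. By the Fact, concrete functors $\mathcal V\to\mathcal W$ then correspond bijectively and functorially to monad morphisms $T_{\mathcal W}\to T_{\mathcal V}$. So $\mathcal V\mapsto T_{\mathcal V}$ is a fully faithful contravariant functor.

Let $T$ be a strongly $\lambda$-accessible monad. Propositions 5 and 2 give a variety $\mathcal V$ and concrete isomorphisms $\mathbf{UMet}^T\cong\mathcal V\cong\mathbf{UMet}^{T_{\mathcal V}}$. By the Fact, $T\cong T_{\mathcal V}$. So the functor is essentially surjective. ∎

## 7. Complete spaces

The Theorem also holds, for every $\lambda$, when all spaces are required to be complete. The finitary case is the result of [ADV, §6]. Let "covered" now mean that the elements $Ta(s)$ are *dense* in $TX$. The proof needs only the following changes.

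- **Lemma 1.** In (a), take $Y$ to be the closure of the union. Density still makes the bijection (1) preserve distances. In (b), approximate all the $b(j)$ within a common $\delta>0$. The conclusion becomes that $b$ is a uniform limit of maps $Ta\circ k$.
- **Proposition 2.** Take the completion of the free algebra constructed in §3 for the same equations. If $A$ is dense in $\widehat A$, then $A^n$ is dense in $\widehat A^{\,n}$. So the operations, the equations, the universal property and the inequality $d(f^\sharp,g^\sharp)\le d(f,g)$ extend by continuity, and the resulting monad is covered. The argument about the comparison functor is unchanged.
- **Lemma 3.** Truncation changes neither Cauchy sequences nor limits, so the algebra $A$ is complete.
- **Proposition 4.** Inequality (4) defines $g$ on a dense subspace of $TX$. It extends uniquely because $Z$ is complete.
- **Proposition 5.** Covering is used only to show that two morphisms out of $TA$ or $TTA$ are equal, and density suffices for this. The images of the maps $T(Ta\circ k)$ have dense union in $TTA$ by the modified Lemma 1, since $d(Tb,T(Ta\circ k))\le d(b,Ta\circ k)$.

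Section 6 then applies unchanged.
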